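\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ha}{{\hat\alpha}}
\newcommand{\bP}{\bar\Phi}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\title{A Sharp Universal Law for the Largest Pearson Correlation Coefficient under General Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest off-diagonal entry of the sample correlation matrix of $n$ observations in dimension $p$, with no model for the population covariance. On Fisher's scale, this entry follows a normal law that is centered at the population correlation of the maximizing pair and truncated at a point computed from the data. Precisely, the corresponding probability transform is uniform up to an error $O(\sqrt{\log(np)/n})$, for every normal population whose $4\times4$ principal correlation submatrices are well conditioned. This follows from a Berry--Esseen theorem for the largest of $N$ smooth functions of sample means, with sub-exponential summands, arbitrary expectations and any covariance matrix satisfying a pairwise gap condition. Its rate $\sqrt{\log N/n}$ and its range $\log N=o(n)$ are both optimal. The law thus persists far beyond $\log N\asymp n^{1/3}$, where Gaussian approximation of the maximum breaks down. As applications we obtain confidence intervals for the strongest observed correlations, tests of correlation structure, and the validity of the lasso spacing test under non-normal errors.
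\end{abstract}

\noindent\textit{MSC:} Primary 62E20; secondary 60F05, 62H15.

\noindent\textit{Keywords:} sample correlation matrix, extreme values, Berry--Esseen bound, selective inference, Stein's method.

\section{Introduction}

Let $\mathbf x_k=(x_{k1},\dots,x_{kp})^T$, $1\le k\le n$, be independent draws from a population with correlation matrix $R=(\rho_{ij})$. With $\bar x_i=n^{-1}\sum_kx_{ki}$, the Pearson coefficients and their maximum are
\[
\hat\rho_{ij}=\frac{\sum_k(x_{ki}-\bar x_i)(x_{kj}-\bar x_j)}
{\sqrt{\sum_k(x_{ki}-\bar x_i)^2\sum_k(x_{kj}-\bar x_j)^2}},
\qquad \mathcal L_n=\max_{i<j}\hat\rho_{ij}.
\]
Jiang \cite{J04} found a Gumbel limit for the largest coefficient in absolute value when the coordinates are i.i.d.\ and $p$ is proportional to $n$. Later work has followed a probabilistic and a statistical direction.

The probabilistic work looks for the limit law in a given model. For independent coordinates, the conditions on moments and dimension were relaxed in \cite{Z07,LLS,CJ11,CJ12,SZ}. Shao and Zhou \cite{SZ} showed that the skewness of the population enters the centering once $\log p$ is of order $n^{1/3}$. For dependent coordinates the answer changes from one model to the next. Fan and Jiang \cite{FJ} treated equicorrelated normal populations; see \cite{HJPQ} for extensions. Jiang and Pham \cite{JP} treated autoregressive and monotone Toeplitz matrices, mainly under $\log p=o(n^{1/5})$. They found Gumbel laws, maxima of two Gumbel variables, Gumbel--normal convolutions and normal laws. Which of these occurs depends on fine features of $R$, down to terms of order $\log\log p/\sqrt{n\log p}$ in its entries.

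The statistical work uses maxima of this kind to detect sparse dependence \cite{CJ11,CLX}. For that purpose one needs a law that can be evaluated without knowing $R$. The general tools are the high-dimensional central limit theorem and the bootstrap \cite{CCK13,CCKK22}. The former has recently been brought to nearly final form \cite{CCKK26,LM}. By \cite{CCKK26}, its error is at most of order $(\log^3p/n)^{1/2}$ up to powers of $\log n$, for any covariance, and this order is attained. Gaussian approximation of the maximum therefore ends at $\log p\asymp n^{1/3}$, although $R$ can be estimated entrywise whenever $\log p=o(n)$.

A different description of a maximum comes from selective inference. Given its index and suitable residuals, the largest coordinate of a Gaussian vector is exactly a truncated normal variable. This fact is due to Taylor, Loftus and Tibshirani \cite{TLT} and Lee, Sun, Sun and Taylor \cite{LSST}; see also \cite{LTTT,AKM}. For non-normal data it is known to hold asymptotically in fixed dimension \cite{TRTW,AKM}. Tian and Taylor \cite{TT} allowed growing dimension by means of a Lindeberg comparison with Gaussian data. On the negative side, Tibshirani, Rinaldo, Tibshirani and Wasserman \cite{TRTW} gave an example of failure in which the logarithm of the dimension outgrows the sample size. To our knowledge, neither the true range of validity nor the rate of convergence has been determined.

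This paper determines both. The truncated normal law survives long after the central limit theorem has failed.
\begin{itemize}
\item For normal populations, $\mathcal L_n$ obeys one and the same truncated normal law for all $R$ with well-conditioned $4\times 4$ submatrices, throughout the range $\log p=o(n)$. The truncation point is computed from the data (Theorem \ref{thm:normal}).
\item For the largest of $N$ smooth functions of sample means, normal or not, the error is at most $C\sqrt{\log N/n}$ (Theorem \ref{thm:general}). The result extends to any fixed number of leading statistics (Theorem \ref{thm:top}).
\item Neither the rate nor the range can be improved (Theorem \ref{thm:sharp}).
\end{itemize}
These results describe $\mathcal L_n$ relative to a random truncation point. They are not limit theorems with deterministic centering.

The proof never compares the statistics with a Gaussian vector. We apply Stein's method to the winning coordinate alone. The distance from the winner to its truncation point is at least of order $1/\sqrt{\log N}$, whereas one observation moves each statistic by about $1/\sqrt n$. The ratio of these two scales is the error. The main difficulty is to smooth the maximum at scale $1/\sqrt n$. The usual bound on the bias of a soft maximum \cite{Cha,CCK13} costs a factor $\log N$, and this would bring back the barrier $n^{1/3}$. We avoid it by proving that near ties are rare, both between the winner and its competitors and among the competitors. The first of these estimates adapts the integration by parts formula for overlaps in spin glass theory \cite{Tal}. The leave-one-out argument is classical \cite{CGS}.

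Section \ref{sec:main} states and discusses the results, and Section \ref{sec:app} gives applications. Section \ref{sec:remarks} collects remarks. All proofs are in Section \ref{sec:proofs}.

\section{Main results and discussion}\label{sec:main}

\subsection{Notation}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $\bP=1-\Phi$. Define
\[
\Psi(t,x)=\frac{\bP(t)}{\bP(t-x)},\qquad t,x\in\R .
\]
For $x\ge0$, this is the upper tail probability at $t$ of a standard normal variable conditioned to exceed $t-x$. We write $|\cdot|$ for the Euclidean norm and $\|Z\|_{\psi_1}=\inf\{s>0:\E e^{|Z|/s}\le2\}$.

We consider statistics $\hat\theta_\alpha$ indexed by a finite set $A$. The \emph{winner} $\ha$ is the index of the largest one, with ties broken by a fixed ordering of $A$. For a random variable $W$, put
\[
\dist(W)=\sum_{\alpha\in A}\ \sup_{0\le u\le1}\big|\Pb(\ha=\alpha,\ W\le u)-u\,\Pb(\ha=\alpha)\big| .
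\]
This is the expected Kolmogorov distance between the uniform law and the conditional law of $W$ given $\ha$. In particular, $\sup_{0\le u\le1}|\Pb(W\le u)-u|\le\dist(W)$.

\subsection{Normal populations with a general covariance structure}

Let $A=\{(i,j):i<j\}$, and use Fisher's scale: $\theta_\alpha=\artanh\rho_\alpha$ and $\hat\theta_\alpha=\artanh\hat\rho_\alpha$. Then $\hat\rho_\ha=\mathcal L_n$. For $\alpha=(i,j)$ and $\gamma=(i',j')$, the asymptotic covariance $c_{\alpha\gamma}$ of $\sqrt n\hat\theta_\alpha$ and $\sqrt n\hat\theta_\gamma$ is given by the classical formula
\begin{equation}\label{eq:PF}
\begin{split}
(1-\rho_\alpha^2)(1-\rho_\gamma^2)\,c_{\alpha\gamma}
={}&\rho_{ii'}\rho_{jj'}+\rho_{ij'}\rho_{ji'}
+\tfrac12\rho_\alpha\rho_\gamma(\rho_{ii'}^2+\rho_{ij'}^2+\rho_{ji'}^2+\rho_{jj'}^2)\\
&-\rho_\alpha(\rho_{ii'}\rho_{ij'}+\rho_{ji'}\rho_{jj'})
-\rho_\gamma(\rho_{ii'}\rho_{ji'}+\rho_{ij'}\rho_{jj'}).
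\end{split}
\end{equation}
In particular $c_{\alpha\alpha}=1$. Let $\hat c_{\alpha\gamma}$ be the same expression with sample correlations in place of population correlations. Define
\[
T_n=\sqrt n\,(\artanh\mathcal L_n-\artanh\rho_\ha),\qquad
\hat D_n=\sqrt n\,\min_{\gamma\ne\ha}\frac{\artanh\mathcal L_n-\artanh\hat\rho_\gamma}{1-\hat c_{\ha\gamma}} .
\]
Here and below, a statistic may be given any value when an estimated denominator is not positive.

\begin{theorem}\label{thm:normal}
Let the population be normal with $p\ge4$. Assume that
\begin{equation}\label{eq:minor}
\text{every $4\times4$ principal submatrix of $R$ has all its eigenvalues at least $c_0>0$.}
\end{equation}
Then there is a constant $C$, depending only on $c_0$, such that
\[
\dist\big(\Psi(T_n,\hat D_n)\big)\le C\sqrt{\frac{\log(np)}n}.
\]
The same bound holds when $A$ is any set of at least two pairs. It also holds for the $2|A|$ statistics $\pm(\hat\theta_\alpha-\theta_\alpha^0)$, where the $\theta^0_\alpha$ are given numbers and the targets and covariances are changed accordingly.
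\end{theorem}

The only unknown quantity in $\Psi(T_n,\hat D_n)$ is the single number $\rho_\ha$. If one pair is far ahead of the others, then $\hat D_n$ is large and the theorem reduces to Fisher's normal approximation. If many pairs compete, it takes the following form.

\begin{corollary}\label{cor:exp}
In Theorem \ref{thm:normal}, suppose that $\log p=o(n)$ and that the number of indices attaining $\max_\alpha\theta_\alpha$ tends to infinity. Then $T_n\to\infty$ in probability, and $T_n\hat D_n$ converges in distribution to the standard exponential law.
\end{corollary}

Condition \eqref{eq:minor} requires no decay, sparsity or stationarity, and $R$ itself may be singular.

\begin{itemize}
\item \emph{Example 1.} For $\rho_{ij}=r^{|i-j|}$ with $0\le r=r_n\le r_0<1$, all eigenvalues of $R$ are at least $(1-r_0)/(1+r_0)$. Theorem \ref{thm:normal} and Corollary \ref{cor:exp} therefore apply on both sides of the phase transition of \cite{JP} and inside its critical window.

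\item \emph{Example 2.} Let $\rho_{ij}=r_{|i-j|}$ for a fixed correlation sequence with $r_k\to r_\infty<1$. Then $R=r_\infty\one\one^T+(1-r_\infty)\tilde R$, where $\tilde R$ is a Toeplitz correlation matrix whose entries tend to zero. The spectral measure of $\tilde R$ has no atoms, so its finite principal submatrices are nonsingular. Every sequence of its $4\times4$ principal submatrices has a subsequence converging to a block diagonal matrix with such blocks. Hence \eqref{eq:minor} holds. We need no monotonicity, no rate of convergence of $r_k$, and no bound on the number of lags that share the largest correlation.

\item \emph{Example 3.} Condition \eqref{eq:minor} holds for every factor model in which each standardized variable has idiosyncratic variance at least $c_0$, whatever the number of factors. The equicorrelated model of \cite{FJ} is a special case.
\end{itemize}

\subsection{Non-normal populations and general statistics}

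Let $N=|A|\ge2$. Let $U_k=(U_{k\alpha})_{\alpha\in A}$, $1\le k\le n$, be independent, with $U_{k\alpha}\in\R^d$. They need not be identically distributed. For measurable functions $f_\alpha:\R^d\to\R$, set
\[
\bar U_\alpha=\frac1n\sum_kU_{k\alpha},\qquad
\hat\theta_\alpha=f_\alpha(\bar U_\alpha),\qquad \theta_\alpha=f_\alpha(0).
\]
The influence terms and their covariance matrix $\Gamma=(c_{\alpha\gamma})$ are
\[
\xi_{k\alpha}=\nabla f_\alpha(0)\cdot U_{k\alpha},\qquad
c_{\alpha\gamma}=\frac1n\sum_k\E\,\xi_{k\alpha}\xi_{k\gamma}.
\]
We make three assumptions, with a constant $B\ge1$. The targets $\theta_\alpha$ are unrestricted.

\smallskip
\emph{Assumption 1.} $\E U_{k\alpha}=0$ and $\|\,|U_{k\alpha}|\,\|_{\psi_1}\le B$ for all $k$ and $\alpha$.

\emph{Assumption 2.} On the ball $|u|\le1/B$, each $f_\alpha$ is $C^2$, with gradient and Hessian of norm at most $B$.

\emph{Assumption 3.} $c_{\alpha\alpha}-c_{\alpha\gamma}\ge1/B$ for all $\alpha\ne\gamma$.
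\smallskip

When all $c_{\alpha\alpha}$ equal one, Assumption 3 says only that the off-diagonal entries of $\Gamma$ stay away from $+1$. Define
\begin{equation}\label{eq:td}
t_\alpha=\frac{\sqrt n(\hat\theta_\alpha-\theta_\alpha)}{\sqrt{c_{\alpha\alpha}}},\qquad
d_{\alpha\gamma}=\frac{\sqrt{nc_{\alpha\alpha}}\,(\hat\theta_\alpha-\hat\theta_\gamma)}{c_{\alpha\alpha}-c_{\alpha\gamma}},\qquad
T=t_\ha,\qquad D=\min_{\gamma\ne\ha}d_{\ha\gamma},
\end{equation}
and put $\ve=\sqrt{\log N/n}$.

\begin{theorem}\label{thm:general}
Under Assumptions 1--3, there is a constant $C$, depending only on $B$ and $d$, such that
\begin{equation}\label{eq:main}
\dist\big(\Psi(T,D)\big)\le C\sqrt{\frac{\log N}n}.
\end{equation}
Moreover, let $\hat T$ and $\hat D$ be computed with any estimators $\hat c_{\alpha\gamma}$ in place of $c_{\alpha\gamma}$. Then for every $\eta\ge0$,
\begin{equation}\label{eq:feasible}
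\dist\big(\Psi(\hat T,\hat D)\big)\le C(\ve+\eta)+\Pb\Big(\max_{\alpha,\gamma}|\hat c_{\alpha\gamma}-c_{\alpha\gamma}|>\eta\Big).
\end{equation}
\end{theorem}

No smoothness is required of the distributions, so lattice data are allowed. The estimator of $\Gamma$ needs only to be consistent entrywise, at any rate. Corollary \ref{cor:exp} also holds in this setting, for $TD$ and with $\log N=o(n)$.

\begin{itemize}
\item \emph{Example 4.} Let $z_{ki}$ be the standardized coordinates of $\mathbf x_k$. For $\alpha=(i,j)$, take
\begin{gather*}
U_{k\alpha}=(z_{ki},\ z_{kj},\ z_{ki}^2-1,\ z_{kj}^2-1,\ z_{ki}z_{kj}-\rho_\alpha),\\
f_\alpha(u)=\artanh\frac{\rho_\alpha+u_5-u_1u_2}{\sqrt{(1+u_3-u_1^2)(1+u_4-u_2^2)}} .
\end{gather*}
Then $\hat\theta_\alpha=\artanh\hat\rho_\alpha$, and
\begin{equation}\label{eq:infl}
\xi_{k\alpha}=\frac{z_{ki}z_{kj}-\frac12\rho_\alpha(z_{ki}^2+z_{kj}^2)}{1-\rho_\alpha^2}.
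\end{equation}
Assumptions 1 and 2 hold if the $z_{ki}$ are uniformly sub-Gaussian and the $|\rho_\alpha|$ are bounded away from one. Thus Theorem \ref{thm:general} covers $\mathcal L_n$ for every such population that satisfies Assumption 3. No moments have to match those of a normal law.
\end{itemize}

One often reports several leading statistics. Fix $\ell<N$, and let $A_\ell$ be the set of indices of the $\ell$ largest $\hat\theta_\alpha$. Let $D_\alpha^{(\ell)}$ be the $\ell$-th smallest of the numbers $d_{\alpha\gamma}$, $\gamma\ne\alpha$. It is nonnegative when $\alpha\in A_\ell$.

\begin{theorem}\label{thm:top}
Under Assumptions 1--3, if $\ve\le1$, then
\[
\sum_{\alpha\in A}\sup_{0\le u\le1}\Big|\Pb\big(\alpha\in A_\ell,\ \Psi(t_\alpha,D^{(\ell)}_\alpha)\le u\big)-u\,\Pb(\alpha\in A_\ell)\Big|
\le C_\ell\,\ve\log^{2\ell-2}(e/\ve),
\]
where $C_\ell$ depends only on $B$, $d$ and $\ell$.
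\end{theorem}

\subsection{Optimality}

\begin{theorem}\label{thm:sharp}
\emph{(i)} Let $\hat\theta_1,\dots,\hat\theta_N$ be the means of $N$ independent samples, each consisting of $n$ independent standard exponential variables. There is an absolute constant $c>0$ such that, for all large $n$ and all $N\ge n$,
\[
\Pb\big(\Psi(T,D)\le\tfrac12\big)\ge\tfrac12+c\min\Big\{1,\sqrt{\frac{\log N}n}\Big\}.
\]
\emph{(ii)} Let the population be $N(0,I_{2N})$, and let $\hat\theta_\alpha=\artanh\hat\rho_\alpha$ for $N$ disjoint pairs $\alpha$. If $\liminf(\log N)/n>0$, then $\liminf\Pb(\Psi(T,D)\le\frac12)>\frac12$.
\end{theorem}

Part (i) shows that the rate in \eqref{eq:main} is exact. Part (ii) shows that the range $\log N=o(n)$ cannot be enlarged, even for Pearson coefficients of independent normal variables.

\section{Applications}\label{sec:app}

The first two applications are stated in the setting of Theorem \ref{thm:normal}, with $\log p=o(n)$. The level $a\in(0,1)$ is fixed.

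\medskip
\emph{Application 1: a confidence interval for the strongest observed correlation.}
The value $\mathcal L_n$ overestimates $\rho_\ha$, because the pair was selected for being large. Following the Gaussian construction of \cite{LSST,AKM}, put
\[
\mathcal I=\Big\{r\in(-1,1):\ \frac a2<\Psi\big(\sqrt n(\artanh\mathcal L_n-\artanh r),\hat D_n\big)\le1-\frac a2\Big\}.
\]
For $x>0$, the function $\Psi(\cdot,x)$ decreases from $1$ to $0$, so $\mathcal I$ is an interval. Theorem \ref{thm:normal} gives
\[
\E\,\big|\Pb(\rho_\ha\in\mathcal I\mid\ha)-(1-a)\big|\le C\sqrt{\log(np)/n}.
\]
The length of $\mathcal I$ is $O_\Pb(\sqrt{\log p/n})$. To see this, note that $\Psi(t,x)\ge\bP(t)$. Together with \eqref{eq:I} below, this bounds the length by $C_an^{-1/2}(1+1/\hat D_n)$. Also $1-\Psi(T_n,\hat D_n)\le\hat D_n(1+|T_n|)$ and $T_n=O_\Pb(\sqrt{\log p})$. Since $\Psi(T_n,\hat D_n)$ is asymptotically uniform, $1/\hat D_n=O_\Pb(\sqrt{\log p})$.

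In the same way, Theorem \ref{thm:top} yields intervals for the $\ell$ leading pairs, for which the expected proportion of misses tends to $a$.

\medskip
\emph{Application 2: testing a correlation structure.}
Consider the hypothesis that $\rho_\alpha=\rho^0_\alpha$ for all $\alpha$ in a given set $A$, with the other entries of $R$ unspecified. Bandedness and independence of two groups of variables are examples. Use the statistics $\pm(\hat\theta_\alpha-\artanh\rho^0_\alpha)$. Under the hypothesis all targets vanish, so $T_n$ is observable. The test that rejects when $\Psi(T_n,\hat D_n)\le a$ has size $a+O(\sqrt{\log(np)/n})$, and it uses no resampling.

For the composite hypothesis $\max_{i<j}\rho_{ij}\le r$, reject when
\[
\Psi\big(\sqrt n(\artanh\mathcal L_n-\artanh r),\hat D_n\big)\le a .
\]
Since $\Psi$ decreases in its first argument, this test has level at most $a+O(\sqrt{\log(np)/n})$.

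\medskip
\emph{Application 3: the first step of the lasso.}
Consider a regression with a fixed design $(x_{kj})$ satisfying
\[
|x_{kj}|\le B,\qquad \frac1n\sum_kx_{kj}^2=1,\qquad \Big|\frac1n\sum_kx_{kj}x_{kj'}\Big|\le1-\frac1B\quad(j\ne j').
\]
Under the global null hypothesis, let the responses $y_k$ be independent and centered, with variance one and $\|y_k\|_{\psi_1}\le B$. Apply Theorem \ref{thm:general} to the $2p$ statistics $\pm n^{-1}\sum_kx_{kj}y_k$. Then $T$ and $T-D$ are the first two knots $\Lambda_1$ and $\Lambda_2$ of the lasso path for the design with columns of unit length \cite{LTTT}. Hence the spacing statistic $\bP(\Lambda_1)/\bP(\Lambda_2)$ of \cite{TLT} is uniform up to an error $O(\sqrt{\log p/n})$. The covariance statistic $\Lambda_1(\Lambda_1-\Lambda_2)$ of \cite{LTTT} is asymptotically standard exponential whenever $p\to\infty$ and $\log p=o(n)$.

\section{Concluding remarks}\label{sec:remarks}

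The limit law of $\mathcal L_n$ under deterministic normalization depends delicately on $R$ and on the population. We have shown that its law above a data-determined truncation point does not, and that this remains true for $\log p=o(n)$. Some limitations should be noted.

\begin{enumerate}
\item We do not identify the distribution of the truncation point. The questions in \cite{JP} about deterministic normalization are therefore bypassed, not answered.

\item Some separation such as Assumption 3 is necessary. Take the means of two sign variables that differ with probability $n^{-2}$. They are tied with probability at least $1-1/n$, and then $\Psi(T,D)=1$. We have not determined how fast the gap may shrink. In particular, autoregressive models with $r_n\to1$ are not covered.

\item If the variances are unequal and $c_{\alpha\gamma}>c_{\alpha\alpha}$ for some $\gamma$, the truncation is two-sided. That case is not treated here.

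\item The bounds control the conditional law given $\ha$ on average over $\ha$, not for each value separately. We do not know whether the logarithmic factor in Theorem \ref{thm:top} is needed.
\end{enumerate}

\section{Proof of main results}\label{sec:proofs}

We first prove Theorem \ref{thm:general}. The proof uses an approximate integration by parts formula (Lemma \ref{lem:ibp}), bounds on the probability of near ties (Lemma \ref{lem:ties}), and the solution of a Stein equation (Lemma \ref{lem:stein}). Theorems \ref{thm:normal} and \ref{thm:top} are deduced from it. Theorem \ref{thm:sharp} is a direct computation.

Let $\lambda=\phi/\bP$ be the normal hazard rate. It is convex, with $0<\lambda'<1$ \cite{Sam}. Also $\lambda'(0)=2/\pi$ and $x_+\le\lambda(x)\le x_++1$. Put
\[
I(t,x)=-\log\Psi(t,x)=\int_{t-x}^t\lambda(y)\,dy .
\]
For $x\ge0$, the bounds on $\lambda$ give
\begin{equation}\label{eq:I}
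\tfrac12t_+\min\{t_+,x\}\le I(t,x)\le x(1+|t|).
\end{equation}

\subsection{Proof of Theorem \ref{thm:general}}

The positive constants $c$ and $C$ depend only on $B$ and $d$. Since $\dist(W)\le1$, we may assume that $\ve$ is smaller than any given such constant. Put $m=\sqrt{\log N}$. Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\E\max_\alpha|\bar U_\alpha|\le C\ve,\qquad
\Pb\Big(\max_\alpha|\bar U_\alpha|>\frac1{2B}\Big)\le CNe^{-cn}\le C\ve .
\end{equation}
Multiply $f_\alpha-\theta_\alpha$ by a smooth cutoff that equals one for $|u|\le1/(2B)$ and is supported in $|u|<1/B$. This changes the statistics only on an event of probability at most $C\ve$. So we may assume that the gradient and Hessian of $f_\alpha$ are bounded by $C$ on all of $\R^d$.

Set $Y_\alpha=\sqrt n\hat\theta_\alpha$ and $X_\alpha=Y_\alpha-\sqrt n\theta_\alpha$. Then $\E\|X\|_\infty\le Cm$. The entries of $\Gamma$ are bounded, and $1/B\le c_{\alpha\alpha}-c_{\alpha\gamma}\le C\sqrt{c_{\alpha\alpha}}$. Hence $c\le c_{\alpha\alpha}\le C$. We regard the quantities in \eqref{eq:td} as the values at $y=Y$ of the following functions on $\R^A$:
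\[
t_\alpha(y)=\frac{y_\alpha-\sqrt n\theta_\alpha}{\sqrt{c_{\alpha\alpha}}},\qquad
d_{\alpha\gamma}(y)=a_{\alpha\gamma}(y_\alpha-y_\gamma),\qquad
a_{\alpha\gamma}=\frac{\sqrt{c_{\alpha\alpha}}}{c_{\alpha\alpha}-c_{\alpha\gamma}} .
\]
Here $a_-\le a_{\alpha\gamma}\le a_+$ for positive constants $a_\pm$. The smoothing scale is
\[
\tau=K/\sqrt n\le1,
\]
where $K\ge1$ is a large constant. It will be fixed in Lemma \ref{lem:ties}, and until then no constant depends on it.

\medskip
\emph{Weights.} A single observation may have some very large coordinates. We therefore control derivatives by averages over coordinates instead of maxima. Call $F:\R^A\to\R$ \emph{$L$-regular}, where $L\ge1$, if for every $y$ there is a probability vector $\nu$ on $A$ such that
\begin{equation}\label{eq:regular}
|F(y+\delta)-F(y)|\le L\log\sum_\gamma\nu_\gamma e^{L|\delta_\gamma|/\tau}\qquad\text{for all }\delta\in\R^A .
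\end{equation}
We use three facts.
\begin{itemize}
\item The function $y_\gamma/\tau$ is $1$-regular.
\item A sum of two $L$-regular functions is $2L$-regular, by concavity of the logarithm. For $a\ge1$, an $a$-Lipschitz function of an $L$-regular function is $aL$-regular.
\item Let $l_j$ be finitely many linear forms, each with at most two nonzero coefficients, bounded by $a\ge1$. Then $\log\sum_je^{l_j(y)/\tau}$ is $2a$-regular. Indeed, its increment is $\log\sum_j\pi_je^{l_j(\delta)/\tau}$ for a probability vector $\pi$ depending on $y$. By Jensen's inequality this is at most $\log\sum_j\pi_je^{|l_j(\delta)|/\tau}$ in absolute value, and $e^{x+x'}\le(e^{2x}+e^{2x'})/2$.
\end{itemize}
A \emph{weight} is a nonnegative multiple of $e^F$ with $F$ regular. Every weight below is a product of boundedly many explicit factors. Hence a single constant $L$, depending only on $B$ and $d$, serves for all of them.

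For a finite array $\mathcal H$ of functions and a function $S\ge0$, write $\mathcal H\preceq S$ if each entry of $\mathcal H$ is bounded in absolute value by a finite sum of weights, and all these weights together add up to at most $CS$ pointwise. This relation respects sums and tensor products.

\begin{lemma}\label{lem:ibp}
Suppose $K$ exceeds a constant depending only on $B$ and $d$. Let $(h_i)$ be a finite family of bounded $C^2$ functions on $\R^A$, and let $b_i\in\R^A$ satisfy $\|b_i\|_1\le C$. Assume that $(h_i)_i\preceq S$, that $(\nabla^2h_i)_i\preceq S$, and that $\sum_i\|\nabla h_i\|_1\le H$ for a number $H$. Then
\[
\Big|\E\sum_i\big[(b_i\cdot X)\,h_i(Y)-(\Gamma b_i)\cdot\nabla h_i(Y)\big]\Big|
\le C\big(\ve H+n^{-1/2}\,\E S(Y)\big).
\]
\end{lemma}

\begin{proof}
Fix $k$, and let $\E_k$ denote expectation over $U_k$ alone. Put
\[
U^\circ_\alpha=\bar U_\alpha-U_{k\alpha}/n,\qquad Y^\circ_\alpha=\sqrt nf_\alpha(U^\circ_\alpha),\qquad
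\delta=Y-Y^\circ,\qquad \vartheta=\max_\alpha|U_\alpha^\circ|+1/n .
\]
Then $U^\circ$ is independent of $U_k$, and $\E\vartheta\le C\ve$. By the mean value theorem,
\begin{equation}\label{eq:delta}
\sqrt n|\delta_\gamma|\le C|U_{k\gamma}|,\qquad
|\sqrt n\delta_\gamma-\xi_{k\gamma}|\le C\vartheta\big(|U_{k\gamma}|+|U_{k\gamma}|^2\big).
\end{equation}

Let $W$ be a weight. Take $\nu$ from \eqref{eq:regular} at $y=Y^\circ$, and put $M=\sum_\gamma\nu_\gamma e^{L|\delta_\gamma|/\tau}$. Then
\[
M^{-L}W(Y^\circ)\le W(Y^\circ+s\delta)\le M^LW(Y^\circ),\qquad 0\le s\le1 .
\]
For large $K$, Jensen's inequality and \eqref{eq:delta} give $\E_kM^{2L}\le\max_\gamma\E e^{2CL^2|U_{k\gamma}|/K}\le2$. Consequently $\E_kM^{-L}\ge1/2$. So, by the Cauchy--Schwarz inequality, if $Z$ is a product of at most three factors $|U_{k\gamma}|$, then
\begin{equation}\label{eq:stable}
\E_k\Big[Z\sup_{0\le s\le1}W(Y^\circ+s\delta)\Big]\le CW(Y^\circ)\le2C\,\E_kW(Y).
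\end{equation}

Now fix $h=h_i$ and $\alpha\in A$. Let $S_i$ be the sum of the weights that bound $h_i$ and the entries of $\nabla^2h_i$. The function $G(u)=\int_0^1\nabla f_\alpha(su)\,ds$ is bounded and Lipschitz, $G(0)=\nabla f_\alpha(0)$, and
\[
X_\alpha=n^{-1/2}\sum_kU_{k\alpha}\cdot G(\bar U_\alpha).
\]
Since $U_{k\alpha}$ is centered and independent of $U^\circ$,
\begin{align*}
\E\big[U_{k\alpha}\cdot G(\bar U_\alpha)\,h(Y)\big]
={}&\E\big[U_{k\alpha}\cdot\big(G(\bar U_\alpha)-G(U_\alpha^\circ)\big)h(Y)\big]\\
&+\E\big[U_{k\alpha}\cdot G(U^\circ_\alpha)\big(h(Y)-h(Y^\circ)\big)\big].
\end{align*}
The first term on the right is $O(n^{-1}\E S_i(Y))$ by \eqref{eq:stable}. In the second term, expand $h$ to first order at $Y^\circ$. By \eqref{eq:delta} and \eqref{eq:stable}, the Taylor remainder also contributes $O(n^{-1}\E S_i(Y))$. By \eqref{eq:delta}, the linear part equals
\[
n^{-1/2}\sum_\gamma\E[\xi_{k\alpha}\xi_{k\gamma}]\;\E\,\partial_\gamma h(Y^\circ)
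+O\big(n^{-1/2}\,\E[\vartheta\|\nabla h(Y^\circ)\|_1]\big).
\]
Replacing $\partial_\gamma h(Y^\circ)$ by $\partial_\gamma h(Y)$ in the sum costs another $O(n^{-1}\E S_i(Y))$, again by \eqref{eq:stable}. All these errors are uniform in $\alpha$. Multiply by $n^{-1/2}b_{i\alpha}$ and sum over $k$, $\alpha$ and $i$. The lemma follows, since $\sum_iS_i\le CS$.
\end{proof}

\medskip
\emph{Smoothing the minimum.} Let $\chi(x)=1/(1+e^{-x})$. For $\alpha\in A$ and $\gamma\ne\alpha$, define
\begin{gather*}
\Delta_\alpha=-\tau\log\sum_{\gamma\ne\alpha}e^{-d_{\alpha\gamma}/\tau},\qquad
v_\alpha=t_\alpha-\Delta_\alpha,\qquad
\omega_\alpha=\chi(\Delta_\alpha/\tau),\\
\pi_{\alpha\gamma}=e^{(\Delta_\alpha-d_{\alpha\gamma})/\tau},\qquad
\kappa_\alpha=\sum_{\gamma\ne\gamma'}\pi_{\alpha\gamma}\pi_{\alpha\gamma'}=1-\sum_\gamma\pi_{\alpha\gamma}^2 .
\end{gather*}
Thus $\Delta_\alpha$ is a soft version of $\min_\gamma d_{\alpha\gamma}$, and $\omega_\alpha$ is a soft indicator that $\alpha$ wins. The quantity $\kappa_\alpha$ detects a near tie among the closest competitors of $\alpha$. We have
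\[
\omega_\alpha=\Big(1+\sum_{\gamma\ne\alpha}e^{-d_{\alpha\gamma}/\tau}\Big)^{-1}\le\frac1{\#\{\gamma\in A:y_\gamma\ge y_\alpha\}},
\qquad\text{so}\qquad \sum_\alpha\omega_\alpha^2\le2 .
\]

The functions $t_\alpha/\tau$, $\Delta_\alpha/\tau$ and $v_\alpha/\tau$ are regular. Therefore $\pi_{\alpha\gamma}$, $\omega_\alpha$, $1-\omega_\alpha$ and $1+|t_\alpha|$ are weights. Differentiation gives
\begin{equation}\label{eq:grad}
\nabla\Delta_\alpha=\sum_\gamma\pi_{\alpha\gamma}\nabla d_{\alpha\gamma},\qquad
\nabla\pi_{\alpha\gamma}=\frac1\tau\sum_{\gamma'\ne\gamma}\pi_{\alpha\gamma}\pi_{\alpha\gamma'}(\nabla d_{\alpha\gamma'}-\nabla d_{\alpha\gamma}).
\end{equation}
Each $\nabla d_{\alpha\gamma}$ is a constant vector with two bounded nonzero entries. Differentiating once more, we obtain, for each $\alpha$,
\begin{equation}\label{eq:dom}
\begin{gathered}
\nabla\Delta_\alpha\preceq1,\qquad \nabla^2\Delta_\alpha\preceq\kappa_\alpha/\tau,\\
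(\nabla^j\pi_{\alpha\gamma})_\gamma\preceq\kappa_\alpha/\tau^j,\qquad
\nabla^j(\omega_\alpha^2)\preceq\omega_\alpha^2(1-\omega_\alpha)/\tau^j\qquad(j=1,2).
\end{gathered}
\end{equation}
Finally, let $e_\alpha$ be the coordinate vector and put $b_\alpha=e_\alpha/\sqrt{c_{\alpha\alpha}}$. Then $b_\alpha\cdot X=t_\alpha(Y)$. In the direction $\Gamma b_\alpha$, the function $t_\alpha$ and all the $d_{\alpha\gamma}$ increase at unit speed. Hence
\begin{equation}\label{eq:speed}
(\Gamma b_\alpha)\cdot\nabla t_\alpha=(\Gamma b_\alpha)\cdot\nabla\Delta_\alpha=1,\qquad(\Gamma b_\alpha)\cdot\nabla v_\alpha=0 .
\end{equation}
From now on, functions inside expectations are evaluated at $Y$.

\begin{lemma}\label{lem:ties}
The constant $K$ can be chosen, depending only on $B$ and $d$, so that the following holds. Let $q_\alpha:\R\to\R$ be any $1$-Lipschitz functions, and put $\zeta_\alpha=(t_\alpha-q_\alpha(v_\alpha))/\tau$. Then
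\[
\E(1-\omega_\ha)+\E\sum_\alpha\omega_\alpha^2\big(1-\omega_\alpha+\kappa_\alpha+e^{-|\zeta_\alpha|}\big)\le C\ve .
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:ibp} three times. Each time we have $(h_i)_i\preceq1$, $H=C/\tau$ and $(\nabla^2h_i)_i\preceq S'/\tau^2$ for some bounded $S'$. Since $\E\|X\|_\infty\le Cm$, the lemma then gives
\begin{equation}\label{eq:absorb}
\tau\,\E\sum_i(\Gamma b_i)\cdot\nabla h_i\le Cm\tau+\frac CK\,\E S' .
\end{equation}
In each case the left side will dominate the last term when $K$ is large.

\emph{(a) Ties with the winner.} Let
\[
w_\alpha=\frac{e^{a_-y_\alpha/\tau}}{\sum_\gamma e^{a_-y_\gamma/\tau}},\qquad S_0=\sum_{\alpha\ne\gamma}w_\alpha w_\gamma .
\]
Use the functions $w_\alpha$ and the vectors $e_\alpha$. The $w_\alpha$ are weights, and as in \eqref{eq:dom} we can take $S'=S_0$. By Assumption 3,
\[
\tau\sum_\alpha(\Gamma e_\alpha)\cdot\nabla w_\alpha=a_-\sum_{\alpha\ne\gamma}w_\alpha w_\gamma(c_{\alpha\alpha}-c_{\alpha\gamma})\ge cS_0 .
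\]
For large $K$, \eqref{eq:absorb} yields $\E S_0\le Cm\tau$.

Next, $S_0\ge1-w_\ha$, and the inequality $a_{\alpha\gamma}\ge a_-$ implies
\[
1-\omega_\ha\le\sum_{\gamma\ne\ha}\frac{w_\gamma}{w_\ha},\qquad
\omega_\alpha\le e^{d_{\alpha\ha}/\tau}\le\frac{w_\alpha}{w_\ha}\quad(\alpha\ne\ha).
\]
If $w_\ha\ge1/2$, it follows that $1-\omega_\ha+\sum_{\alpha\ne\ha}\omega_\alpha^2\le4S_0$. If $w_\ha<1/2$, then $S_0>1/2$ and the left side is at most $3$. With $S_1=\sum_\alpha\omega_\alpha^2(1-\omega_\alpha)$, we conclude that
\begin{equation}\label{eq:S1}
\E(1-\omega_\ha)+\E S_1\le Cm\tau .
\end{equation}

\emph{(b) Ties among competitors.} Let $S_2=\sum_\alpha\omega_\alpha^2\kappa_\alpha$. Use the functions $\omega_\alpha^2\pi_{\alpha\gamma}$ and the vectors $-\nabla d_{\alpha\gamma}$, indexed by the pairs $\alpha\ne\gamma$. By \eqref{eq:dom} we can take $S'=S_1+S_2$. For fixed $\alpha$, write $x_{\gamma\gamma'}=\nabla d_{\alpha\gamma}-\nabla d_{\alpha\gamma'}$. Then \eqref{eq:grad} gives
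\begin{equation}\label{eq:var}
-\tau\sum_\gamma(\Gamma\nabla d_{\alpha\gamma})\cdot\nabla\pi_{\alpha\gamma}
=\frac12\sum_{\gamma\ne\gamma'}\pi_{\alpha\gamma}\pi_{\alpha\gamma'}\,x_{\gamma\gamma'}^T\Gamma x_{\gamma\gamma'} .
\end{equation}
We claim that $x_{\gamma\gamma'}^T\Gamma x_{\gamma\gamma'}\ge c$. By symmetry, assume that $a=a_{\alpha\gamma}\ge a'=a_{\alpha\gamma'}$. Then
\[
-x_{\gamma\gamma'}=(a-a')(e_\gamma-e_\alpha)+a'(e_\gamma-e_{\gamma'}).
\]
Assumption 3 at the index $\gamma$ gives $-e_\gamma^T\Gamma x_{\gamma\gamma'}\ge a/B$. The claim follows from the Cauchy--Schwarz inequality for the form $\Gamma$.

Thus \eqref{eq:var} is at least $c\kappa_\alpha$. The terms in which the derivative falls on $\omega_\alpha^2$ are controlled by \eqref{eq:dom}. So the left side of \eqref{eq:absorb} is at least $c\,\E S_2-C\,\E S_1$. For large $K$, using \eqref{eq:S1}, we get $\E S_2\le Cm\tau$.

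\emph{(c) Ties with a threshold.} Mollifying $q_\alpha$ at scale $\tau$ changes $\zeta_\alpha$ by at most $1$. So we may assume that $q_\alpha$ is smooth, with $|q_\alpha'|\le1$ and $|q_\alpha''|\le C/\tau$. Then $\nabla^j\zeta_\alpha\preceq\tau^{-j}$ for $j=1,2$. The function $\zeta_\alpha$ is regular, so $\chi'(\zeta_\alpha)$ is a weight.

Let $S_3=\sum_\alpha\omega_\alpha^2\chi'(\zeta_\alpha)$. Use the functions $\omega_\alpha^2\chi(\zeta_\alpha)$ and the vectors $b_\alpha$. Since $|\chi''|\le\chi'$, we can take $S'=S_1+S_3$. By \eqref{eq:speed}, in the direction $\Gamma b_\alpha$ the function $\zeta_\alpha$ increases at speed $1/\tau$, and $\omega_\alpha$ also increases. So the left side of \eqref{eq:absorb} is at least $\E S_3$. For large $K$ we get $\E S_3\le Cm\tau$.

Now fix $K$. The lemma follows because $m\tau=K\ve$ and $e^{-|x|}\le4\chi'(x)$.
\end{proof}

For $0<u<1$, let $q(v)=\bP^{-1}(u\bP(v))$. Then $q(v)>v$ and $q'(v)=\lambda(v)/\lambda(q(v))\in(0,1)$. Moreover,
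\begin{equation}\label{eq:event}
\Psi(t,x)\le u\quad\Longleftrightarrow\quad t\ge q(t-x).
\end{equation}

\begin{lemma}\label{lem:stein}
There is a smooth function $g(t,v)$ on $\R^2$ with the following properties. The constants are absolute.
\begin{enumerate}
\item[(i)] $g=0$ if $t-v<-2\tau$.
\item[(ii)] $|g|+|tg|+|\nabla g|\le C$ and $|\nabla^2g|\le C/\tau$ everywhere.
\item[(iii)] If $|t-v|>2\tau$ and $|t-q(v)|>2\tau$, then $|\nabla^2g|\le C(1+|t|)$ and
\[
tg-\partial_tg=\one\{t>v\}\big(\one\{t>q(v)\}-u\big)+O(\tau).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define the continuous function
\[
g_0(t,v)=\frac{\min\big\{(1-u)\bP(t),\ u(\bP(v)-\bP(t))_+\big\}}{\phi(t)} .
\]
It vanishes for $t\le v$. The second term attains the minimum for $v<t<q(v)$, and the first for $t>q(v)$. In each of the three open regions,
\[
tg_0-\partial_tg_0=\one\{t>v\}\big(\one\{t>q(v)\}-u\big).
\]
We have $0\le g_0\le\bP(|t|)/\phi(t)$. Hence $g_0$, $tg_0$ and $\partial_tg_0$ are bounded.

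The derivative $\partial_vg_0$ is nonzero only in the middle region, where it equals $-u\phi(v)/\phi(t)$. There $u<\bP(t)/\bP(v)$, so $|\partial_vg_0|\le\lambda(v)/\lambda(t)\le1$. Thus $g_0$ is Lipschitz. Within each region,
\[
\partial_t^2g_0=g_0+t\,\partial_tg_0,\qquad \partial_t\partial_vg_0=t\,\partial_vg_0,\qquad \partial_v^2g_0=-v\,\partial_vg_0 .
\]
These are all $O(1+|t|)$. For the last one, this is clear when $|v|\le1+|t|$. Otherwise $|v|\phi(v)\le(1+|t|)\phi(t)$, because $x\phi(x)$ decreases for $x\ge1$.

Let $g$ be the convolution of $g_0$ with a smooth probability density supported in $[-1,1]^2$, rescaled to $[-\tau,\tau]^2$. Properties (i) and (ii) follow at once. Under the condition in (iii), the square of half-width $\tau$ centered at $(t,v)$ lies in a single region, since $q$ is $1$-Lipschitz. This gives (iii). The term $O(\tau)$ comes from exchanging the convolution with multiplication by $t$.
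\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:general}.}
Choose numbers $u_\alpha\in(0,1)$ and signs $s_\alpha\in\{-1,1\}$ arbitrarily. For \eqref{eq:main} it suffices to show that
\begin{equation}\label{eq:goal}
\Big|\E\,s_\ha\big(\one\{\Psi(T,D)\le u_\ha\}-u_\ha\big)\Big|\le C\ve .
\end{equation}
Let $q_\alpha$ and $g_\alpha$ be the functions above for $u=u_\alpha$, and define $\zeta_\alpha$ as in Lemma \ref{lem:ties}.

\emph{Step 1: The smoothed statistic.} Take $h_\alpha=s_\alpha g_\alpha(t_\alpha,v_\alpha)$. On its support, $\Delta_\alpha\ge-2\tau$, and hence $\omega_\alpha\ge c$. If the condition in Lemma \ref{lem:stein}(iii) fails, then $|\Delta_\alpha|\le2\tau$ or $|\zeta_\alpha|\le2$. In either case $1-\omega_\alpha+e^{-|\zeta_\alpha|}\ge c$.

The chain rule, \eqref{eq:dom} and Lemma \ref{lem:stein} now give $h_\alpha\preceq\omega_\alpha^2$, $\|\nabla h_\alpha\|_1\le C\omega_\alpha^2$, and
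\[
\nabla^2h_\alpha\preceq\omega_\alpha^2(1+|t_\alpha|)+\frac{\omega_\alpha^2}\tau\big(1-\omega_\alpha+e^{-|\zeta_\alpha|}+\kappa_\alpha\big).
\]
Let $S$ be the sum of the right sides over $\alpha$. By Lemma \ref{lem:ties}, $\E S\le C(m+\ve/\tau)\le Cm$. Apply Lemma \ref{lem:ibp} with the vectors $b_\alpha$ and with $H=C$. In view of \eqref{eq:speed}, it gives
\[
\Big|\E\sum_\alpha s_\alpha\,(tg_\alpha-\partial_tg_\alpha)(t_\alpha,v_\alpha)\Big|\le C\ve .
\]
By Lemma \ref{lem:stein}, the $\alpha$-th summand differs from $s_\alpha\one\{\Delta_\alpha>0\}(\one\{\zeta_\alpha>0\}-u_\alpha)$ by at most
\[
C\omega_\alpha^2\big(\tau+1-\omega_\alpha+e^{-|\zeta_\alpha|}\big).
\]
Also, $\Delta_\alpha>0$ forces $\alpha=\ha$. A second use of Lemma \ref{lem:ties} yields
\begin{equation}\label{eq:soft}
\Big|\E\,s_\ha\one\{\Delta_\ha>0\}\big(\one\{\zeta_\ha>0\}-u_\ha\big)\Big|\le C\ve .
\end{equation}

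\emph{Step 2: Removing the smoothing.} Let
\[
\Omega=\{\Delta_\ha>0,\ \kappa_\ha\le1/2,\ |\zeta_\ha|>1\}.
\]
Since $\Delta_\ha>0$ is equivalent to $\omega_\ha>1/2$, Lemma \ref{lem:ties} and Markov's inequality give $\Pb(\Omega^c)\le C\ve$. On $\Omega$ we have $\max_\gamma\pi_{\ha\gamma}\ge1-\kappa_\ha\ge1/2$. Therefore
\[
0\le D-\Delta_\ha=-\tau\log\max_\gamma\pi_{\ha\gamma}\le\tau\log2 .
\]
As $q_\ha$ is $1$-Lipschitz and $|\zeta_\ha|>1$, the number $T-q_\ha(T-D)$ has the same sign as $\zeta_\ha$. By \eqref{eq:event}, the random variables in \eqref{eq:goal} and \eqref{eq:soft} agree on $\Omega$. Both are bounded by one. This proves \eqref{eq:goal}, and hence \eqref{eq:main}.

\emph{Step 3: Estimated covariances.} We first show that
\begin{equation}\label{eq:scale}
|t\,\partial_t\Psi(t,x)|+|x\,\partial_x\Psi(t,x)|\le C\qquad(t\in\R,\ x\ge0).
\end{equation}
We have $x\,\partial_xI=x\lambda(t-x)\le I$. Next, $t\,\partial_tI=t(\lambda(t)-\lambda(t-x))$ is bounded for $t\le1$. For $t>1$ it is at most $t\min\{x,2t\}\le4I$, by \eqref{eq:I}. Since $\Psi=e^{-I}$ and $Ie^{-I}\le1$, \eqref{eq:scale} follows.

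For \eqref{eq:feasible} we may assume that $\eta$ is small. On the event $\max|\hat c_{\alpha\gamma}-c_{\alpha\gamma}|\le\eta$, Assumption 3 gives $\hat T=T(1+O(\eta))$ and $\hat D=D(1+O(\eta))$. By \eqref{eq:scale}, $|\Psi(\hat T,\hat D)-\Psi(T,D)|\le C\eta$ on this event. Applying \eqref{eq:main} at the levels $u\pm C\eta$ proves \eqref{eq:feasible}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:normal} and Corollary \ref{cor:exp}}

Use the representation of Example 4. Condition \eqref{eq:minor} implies $|\rho_{ij}|\le1-c_0$, so Assumptions 1 and 2 hold with a constant depending only on $c_0$. Wick's formula applied to \eqref{eq:infl} gives \eqref{eq:PF}.

Let $\alpha\ne\gamma$ be two pairs. Then $\xi_{1\alpha}\pm\xi_{1\gamma}=z^TMz$, where $z$ consists of at most four standardized coordinates and $M$ is symmetric. The two pairs contribute four different off-diagonal entries of $M$, each at least $1/2$ in absolute value. Hence the Frobenius norm satisfies $\|M\|_F^2\ge1$. With $R_0$ the correlation matrix of $z$,
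\[
2(1\pm c_{\alpha\gamma})=\operatorname{Var}(z^TMz)=2\|R_0^{1/2}MR_0^{1/2}\|_F^2\ge2c_0^2 .
\]
This verifies Assumption 3, for the signed family as well.

We may assume that $\log(np)/n$ is small. By Bernstein's inequality,
\[
\max_{i,j}|\hat\rho_{ij}-\rho_{ij}|\le C\sqrt{\log(np)/n}
\]
with probability at least $1-1/n$. The expression for $c_{\alpha\gamma}$ in \eqref{eq:PF} is Lipschitz in the correlations as long as $|\rho_\alpha|,|\rho_\gamma|\le1-c_0/2$. Also $\hat c_{\alpha\alpha}=1$. Theorem \ref{thm:normal} now follows from \eqref{eq:feasible} with $\eta=C\sqrt{\log(np)/n}$.

We prove the corollary in the general setting of Theorem \ref{thm:general}. If $\theta_\alpha$ is maximal, then $X_\ha\ge X_\alpha$. Fix $J$, and for each large $n$ choose $J$ such indices. By the central limit theorem and the delta method, every subsequence has a further subsequence along which the corresponding $X_\alpha$ converge jointly to a centered Gaussian vector. This vector has bounded variances. By Assumption 3, the differences of its coordinates have variance at least $2/B$. By Sudakov's inequality, its maximum has mean at least $c\sqrt{\log J}$. By the Gaussian Poincar\'e inequality, the maximum has variance at most $C$. As $J$ is arbitrary, $T\to\infty$ in probability.

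By \eqref{eq:main}, $I(T,D)$ converges in distribution to the standard exponential law. Then \eqref{eq:I} gives $D=O_\Pb(1/T)$. Since $\lambda(x)/x\to1$ as $x\to\infty$, we obtain $I(T,D)=TD(1+o_\Pb(1))$. In the setting of Theorem \ref{thm:normal} we have $T=T_n$ and $\hat D_n=D(1+o_\Pb(1))$. This completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:top}}

We apply Theorem \ref{thm:general} to random subfamilies and then extract coefficients. Fix $u_\alpha\in(0,1)$ and signs $s_\alpha$. Rank the indices by decreasing $\hat\theta_\alpha$, and let $K_\alpha$ be the number of indices ranked before $\alpha$. Put
\[
K'_\alpha=\#\{\gamma\ne\alpha:\ \Psi(t_\alpha,d_{\alpha\gamma})>u_\alpha\}.
\]
If $\gamma$ is ranked before $\alpha$, then $d_{\alpha\gamma}\le0$ and $\Psi(t_\alpha,d_{\alpha\gamma})\ge1$. Hence $K_\alpha'\ge K_\alpha$. Since $\Psi$ decreases in its second argument,
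\[
\{K_\alpha<\ell\}=\{\alpha\in A_\ell\},\qquad
\{K'_\alpha<\ell\}=\{\alpha\in A_\ell,\ \Psi(t_\alpha,D_\alpha^{(\ell)})\le u_\alpha\}.
\]
Define the polynomial
\[
F(x)=\sum_jF_jx^j=\sum_\alpha s_\alpha\Big(\E x^{K'_\alpha}-u_\alpha\E x^{K_\alpha}-(1-u_\alpha)x^{N-1}\Big).
\]
As $\ell<N$, the quantity to be bounded is $F_0+\dots+F_{\ell-1}$. At most $j+1$ indices have $K_\alpha\le j$, so $|F_j|\le3(j+1)$.

For $0\le x\le1/2$, form a set $A'$ by keeping each index with probability $1-x$, independently of each other and of the data. Given the data, $\alpha$ is the winner in $A'$ with probability $(1-x)x^{K_\alpha}$. With probability $(1-x)x^{K'_\alpha}$, it belongs to $A'$ while none of the indices counted by $K'_\alpha$ does. When $|A'|\ge2$, the latter event says that $\alpha$ wins in $A'$ and that the statistic $\Psi(T,D)$ computed from $A'$ is at most $u_\alpha$. The last term in $F$ removes the case $A'=\{\alpha\}$.

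Applying \eqref{eq:goal} conditionally on $A'$ therefore gives
\[
(1-x)|F(x)|\le C\ve\qquad(0\le x\le1/2).
\]
Truncate $F$ at degree $J=\ell+\lceil C\log(e/\ve)\rceil$. By the bound on the coefficients, the truncated polynomial is still at most $C\ve$ in absolute value on $[0,1/2]$. Markov's inequality for polynomials \cite{BE} states that a polynomial $Q$ of degree at most $J$ satisfies $\max|Q'|\le4J^2\max|Q|$ on this interval. Applying it $j$ times gives $|F_j|\le C(4J^2)^j\ve$. Summing over $j<\ell$ proves the theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:sharp}}

In both examples $\Gamma$ is the identity, the targets are equal, and the $t_\alpha$ are i.i.d.\ with a density $f$. Thus $V=T-D$ is the second largest $t_\alpha$. Given $V=v$, the variable $T$ has density proportional to $f$ on $(v,\infty)$.

In (i), $f(x)$ is proportional to $(\sqrt n+x)^{n-1}e^{-\sqrt nx}$. In (ii), $\hat\rho_\alpha$ has density proportional to $(1-r^2)^{(n-4)/2}$, so $f(x)$ is proportional to $\cosh(x/\sqrt n)^{-(n-2)}$. For $x\ge1$, it follows that $(\log(f/\phi))'(x)\ge\beta(x)$, where respectively
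\[
\beta(x)=\frac{x^2-1}{\sqrt n+x}\qquad\text{and}\qquad\beta(x)=x-\sqrt n\tanh(x/\sqrt n).
\]
In both cases $0\le\beta(x)\le x$, and $\beta(x)/x$ is increasing on $[1,\infty)$.

Fix $v\ge1$, write $\beta=\beta(v)$, and define $x$ by $\bP(x)=\bP(v)/2$. Since $\int_v^x\lambda=\log2$, the bounds on $\lambda$ give $x-v\ge c/v$. On $[v,\infty)$ the ratio $f(y)/\phi(y-\beta)$ is nondecreasing. Therefore
\begin{align*}
\Pb\big(\Psi(T,D)\le\tfrac12\mid V=v\big)&=\Pb(T\ge x\mid V=v)\ge\frac{\bP(x-\beta)}{\bP(v-\beta)}\\
&=\frac12\exp\int_v^x\big(\lambda(y)-\lambda(y-\beta)\big)\,dy\ \ge\ \frac12+c\,\frac{\beta(v)}v .
\end{align*}
The last step uses $\lambda'\ge2/\pi$ on $[0,\infty)$.

By Stirling's formula, $f(1)/\phi(1)\to1$. So $f\ge\phi/2$ on $[1,\infty)$ for large $n$. With $m=\sqrt{\log N}$, this gives $\Pb(t_\alpha>m)\ge N^{-2/3}$ for large $N$. Hence
\[
\Pb(V\le m)\le N(1-N^{-2/3})^{N-1}=o(1/N),
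\]
and consequently
\[
\Pb\big(\Psi(T,D)\le\tfrac12\big)\ge\frac12+c\,\frac{\beta(m)}m-o(1/N).
\]
In (i), $\beta(m)/m\ge c\min\{1,\ve\}$, and the last term is negligible because $N\ge n$. In (ii), $\beta(m)/m=1-\ve^{-1}\tanh\ve$, which is bounded away from zero. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AKM} ANDREWS, I., KITAGAWA, T. and McCLOSKEY, A. (2024). Inference on winners. \textit{Q. J. Econ.} 139, 305--358.

\bibitem{BE} BORWEIN, P. and ERD\'ELYI, T. (1995). \textit{Polynomials and Polynomial Inequalities}. Springer.

\bibitem{CJ11} CAI, T. and JIANG, T. (2011). Limiting laws of coherence of random matrices with applications to testing covariance structure and construction of compressed sensing matrices. \textit{Ann. Statist.} 39, 1496--1525.

\bibitem{CJ12} CAI, T. and JIANG, T. (2012). Phase transition in limiting distributions of coherence of high-dimensional random matrices. \textit{J. Multivariate Anal.} 107, 24--39.

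\bibitem{CLX} CAI, T., LIU, W. and XIA, Y. (2013). Two-sample covariance matrix testing and support recovery in high-dimensional and sparse settings. \textit{J. Amer. Statist. Assoc.} 108, 265--277.

\bibitem{Cha} CHATTERJEE, S. (2005). A simple invariance theorem. arXiv:math/0508213.

\bibitem{CGS} CHEN, L. H. Y., GOLDSTEIN, L. and SHAO, Q. M. (2011). \textit{Normal Approximation by Stein's Method}. Springer.

\bibitem{CCK13} CHERNOZHUKOV, V., CHETVERIKOV, D. and KATO, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \textit{Ann. Statist.} 41, 2786--2819.

\bibitem{CCKK22} CHERNOZHUKOV, V., CHETVERIKOV, D., KATO, K. and KOIKE, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \textit{Ann. Statist.} 50, 2562--2586.

\bibitem{CCKK26} CHERNOZHUKOV, V., CHETVERIKOV, D., KATO, K. and KOIKE, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

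\bibitem{FJ} FAN, J. and JIANG, T. (2019). Largest entries of sample correlation matrices from equi-correlated normal populations. \textit{Ann. Probab.} 47, 3321--3374.

\bibitem{HJPQ} HEINY, J., JIANG, T., PHAM, T. and QI, Y. (2026). Maximum of sparsely equicorrelated Gaussian fields and applications. arXiv:2603.05306.

\bibitem{J04} JIANG, T. (2004). The asymptotic distributions of the largest entries of sample correlation matrices. \textit{Ann. Appl. Probab.} 14, 865--880.

\bibitem{JP} JIANG, T. and PHAM, T. (2023). Asymptotic distributions of largest Pearson correlation coefficients under dependent structures. arXiv:2304.13102.

\bibitem{LSST} LEE, J. D., SUN, D. L., SUN, Y. and TAYLOR, J. E. (2016). Exact post-selection inference, with application to the lasso. \textit{Ann. Statist.} 44, 907--927.

\bibitem{LLS} LIU, W., LIN, Z. and SHAO, Q. M. (2008). The asymptotic distribution and Berry--Esseen bound of a new test for independence in high dimension with an application to stochastic optimization. \textit{Ann. Appl. Probab.} 18, 2337--2366.

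\bibitem{LTTT} LOCKHART, R., TAYLOR, J., TIBSHIRANI, R. J. and TIBSHIRANI, R. (2014). A significance test for the lasso. \textit{Ann. Statist.} 42, 413--468.

\bibitem{LM} LOPES, M. E. and MASINI, R. (2026). High-dimensional Gaussian and bootstrap approximation: Near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

\bibitem{Sam} SAMPFORD, M. R. (1953). Some inequalities on Mill's ratio and related functions. \textit{Ann. Math. Statist.} 24, 130--132.

\bibitem{SZ} SHAO, Q. M. and ZHOU, W. X. (2014). Necessary and sufficient conditions for the asymptotic distributions of coherence of ultra-high dimensional random matrices. \textit{Ann. Probab.} 42, 623--648.

\bibitem{Tal} TALAGRAND, M. (2011). \textit{Mean Field Models for Spin Glasses, Volume I}. Springer.

\bibitem{TLT} TAYLOR, J. E., LOFTUS, J. R. and TIBSHIRANI, R. J. (2016). Inference in adaptive regression via the Kac--Rice formula. \textit{Ann. Statist.} 44, 743--770.

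\bibitem{TT} TIAN, X. and TAYLOR, J. (2017). Asymptotics of selective inference. \textit{Scand. J. Stat.} 44, 480--499.

\bibitem{TRTW} TIBSHIRANI, R. J., RINALDO, A., TIBSHIRANI, R. and WASSERMAN, L. (2018). Uniform asymptotic inference and the bootstrap after model selection. \textit{Ann. Statist.} 46, 1255--1287.

\bibitem{Z07} ZHOU, W. (2007). Asymptotic distribution of the largest off-diagonal entry of correlation matrices. \textit{Trans. Amer. Math. Soc.} 359, 5345--5363.

\end{thebibliography}
\end{document}
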